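\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\injd}{id}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
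\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\bg}{\mathbf g}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\oB}{\overline B}
\newcommand{\ob}{\overline b}

\title[Caldero--Chapoton functions of finite-dimensional algebras]{Caldero--Chapoton functions of finite-dimensional algebras: Laurent phenomenon and generalized cluster structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finite-dimensional algebras $A$, with loops and $2$-cycles allowed, whose Caldero--Chapoton functions are Laurent polynomials in the cluster of every support $\tau$-tilting pair. For these algebras we compute the exchange relation of every mutation, reachable or not, and we decide when the Caldero--Chapoton map is a bijection onto the cluster variables of a Chekhov--Shapiro generalized cluster algebra. If $(A,0)$ is reachable, a single sequence of mutations settles this last question.
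\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Caldero and Chapoton \cite{CC} found that the cluster variables of a Dynkin quiver are generating functions of Euler characteristics of quiver Grassmannians. Their formula makes sense for modules over any quiver with relations \cite{CLS}. It produces cluster variables for Jacobian algebras of non-degenerate potentials \cite{DWZ}, and for endomorphism algebras of cluster-tilting objects in $2$-Calabi--Yau categories where mutation creates neither loops nor $2$-cycles \cite{Palu}.

Loops lead instead to the generalized cluster algebras of Chekhov--Shapiro \cite{CS}. Extending \cite{LV}, Labardini-Fragoso and Mou \cite[Theorem 1.1]{LM1} treated the gentle algebra $\mathcal P(\kappa)$ of a triangulated unpunctured surface with orbifold points of order $3$. They proved that the Caldero--Chapoton map is a bijection from reachable indecomposable $\tau$-rigid pairs to generalized cluster variables, and that it identifies the two exchange graphs. These algebras were studied further in \cite{LM2,BV}. Lin \cite{Lin} interprets $\bg$-vectors and $F$-polynomials for quivers with one nilpotent loop at each vertex, assuming mutation degrees at most $2$ and a non-degenerate, locally free potential. Grabowski--Pressland \cite{GP} allow loops and $2$-cycles in their cluster characters. They identify these with cluster variables when neither occurs, and exhibit a generalized cluster algebra in an example.

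In this paper we start from an \emph{arbitrary} finite-dimensional algebra $A=\C\langle Q\rangle/I$ and ask when a theorem like that of \cite{LM1} holds. The answer comes in three steps.

\subsection{The Laurent phenomenon}
Let $CC(M,P)$ be the Caldero--Chapoton function, with principal coefficients, of a module $M$ and a projective module $P$. The \emph{cluster} of a basic support $\tau$-tilting pair consists of the Caldero--Chapoton functions of its $n$ indecomposable summands.

\begin{theorem}[Proposition \ref{prop:necessary}, Theorem \ref{thm:expansion}]\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item[(a)] For every vertex $i$, the modules $\tau(\rad P_i)$ and $I_i/\soc I_i$ are isomorphic up to injective summands.
\item[(b)] Every $CC(M,P)$ is a Laurent polynomial in the cluster of every basic support $\tau$-tilting pair.
\item[(c)] Every $CC(M,P)$ is a Laurent polynomial in the cluster of each of the $n$ mutations of $(0,A)$.
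\item[(d)] Every $CC(M,P)$ is a Laurent polynomial in $CC(P_1),\dots,CC(P_n)$.
\end{enumerate}
\end{theorem}

We call such an algebra \emph{balanced}. All $2$-Calabi--Yau-tilted algebras are balanced, and hence so are all finite-dimensional Jacobian algebras, whatever their loops, $2$-cycles and potential. The balanced gentle algebras are exactly those given by a potential of the shape used in \cite{LM1} (Proposition \ref{prop:gentle}).

\subsection{Exchange relations}
Through $\tau$-tilting reduction, each mutation of support $\tau$-tilting pairs determines a local algebra $\Lambda$. Put $\theta_\Lambda(u)=\sum_l\chi(\Gr^l(\Lambda))u^l$, where $\Gr^l(\Lambda)$ parametrizes left ideals of codimension $l$.

\begin{theorem}[Theorem \ref{thm:exchange}]\label{thm:B}
Let $A$ be balanced. Every mutation, reachable or not, that replaces a summand $\cU_k$ of $\cU=\bigoplus_i\cU_i$ by $\cU_k'$ satisfies a relation
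\[
CC(\cU_k)\,CC(\cU_k')=\sum_{l=0}^{\dim\Lambda}\chi(\Gr^l(\Lambda))\,y^{l\bc}\prod_{i\ne k}CC(\cU_i)^{a_i+l\beta_i}.
\]
The exponents are non-negative and determined by $\bg$-vectors, and $\theta_\Lambda$ is palindromic.
\end{theorem}

We call this relation \emph{reduced} if its right-hand side, as a polynomial in the $CC(\cU_i)$, is divisible by none of them. In a $2$-Calabi--Yau category this says that no $2$-cycle passes through $k$; loops are irrelevant.

\subsection{Generalized cluster algebras}
Let $\cA(A)$ be the generalized cluster algebra with principal coefficients defined by the signed adjacency matrix of $Q$ and the polynomials $\theta_{\Lambda_i}$, where $\Lambda_i=A/A(1-e_i)A$. The main result is the following.

\begin{theorem}[Section \ref{sec:main}]\label{thm:C}
For a balanced algebra $A$ the following are equivalent.
\begin{enumerate}
\item[(i)] $CC$ is a bijection
\[
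\{\text{reachable indecomposable $\tau$-rigid pairs of $A$}\}\longleftrightarrow\{\text{cluster variables of $\cA(A)$}\}
\]
that induces an isomorphism of exchange graphs.
\item[(ii)] All exchange relations between reachable pairs are reduced.
\item[(iii)] Every cluster variable of $\cA(A)$ is a Laurent polynomial in $CC(P_1),\dots,CC(P_n)$.
\end{enumerate}
These conditions hold as soon as one sequence of mutations from $(0,A)$ to $(A,0)$ has reduced exchange relations.
\end{theorem}

Nothing is assumed about the number of loops or the degrees of the exchange polynomials, and the algebras $\Lambda_i$ may be non-commutative. For instance, (i) holds for every balanced algebra whose quiver is acyclic apart from loops (Corollary \ref{cor:acyclic}). The coefficient-free form of (i) follows whenever the $\theta_{\Lambda_i}$ have non-negative coefficients (Corollary \ref{cor:free}).

\subsection{Motivic Hall algebras and earlier ideas}
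As in \cite{LM1}, we use Hall algebra identities that go back to Nagao \cite{Nagao} and Bridgeland \cite{Br2}. Those papers need a potential, a Poisson integration map and Joyce's absence-of-poles theorem. We replace these by a twisted trace property of motivic integration (Lemma \ref{lem:trace}), which gives a closed formula for the coefficients of every Laurent expansion.

The trace property rests on a twisted duality (Proposition \ref{prop:sigma}), modelled on the periodicity theorem of Green--Snashall--Solberg \cite{GSS}. For $2$-Calabi--Yau-tilted algebras the untwisted duality is due to Palu \cite{Palu}, and the Gorenstein property to Keller--Reiten \cite{KR}. Bobi\'nski--Schr\"oer \cite{BS} study \emph{$E$-symmetric} algebras and show that the selfinjective ones are twisted $4$-periodic. We expect their class to coincide with ours, and claim no priority for the purely homological statements of Section \ref{sec:balanced} where they overlap. The divisibility arguments of Section \ref{sec:main} follow the pattern of \cite{BFZ}. The idea of controlling a function from the two ends of a reddening sequence appears in \cite{Qin}.

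\subsection{Structure of the paper}
Sections \ref{sec:gca} and \ref{sec:tau} fix notation and recall known results. Section \ref{sec:balanced} studies balanced algebras and shows that the Laurent phenomenon forces $A$ to be balanced. The trace property is established in Section \ref{sec:hall}, and the proof of Theorem \ref{thm:A} is completed in Section \ref{sec:laurent}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:main}. Examples follow in Section \ref{sec:examples}, and Section \ref{sec:final} lists what remains open.

\section{Generalized cluster algebras}\label{sec:gca}

Fix palindromic polynomials $\theta_1,\dots,\theta_n\in\Z[u]$ with constant term $1$ and degrees $r_i\ge1$, and indeterminates $y_1,\dots,y_n$. A \emph{seed} consists of a cluster $(x_1,\dots,x_n)$, a skew-symmetric integer matrix $\oB=(\ob_{ij})$, and an integer matrix $C$ with columns $\bc_1,\dots,\bc_n$. Put $\hat y_k=y^{\bc_k}\prod_ix_i^{\ob_{ik}}$.

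\begin{definition}[\cite{CS,Nak}]
\emph{Mutation} in direction $k$ replaces $x_k$ by $p_k/x_k$, where
\[
p_k=\theta_k(\hat y_k)\;y^{r_k[-\bc_k]_+}\prod_ix_i^{r_k[-\ob_{ik}]_+},
\]
and applies Fomin--Zelevinsky matrix mutation to the $2n\times n$ matrix $\binom{\oB}{C}\operatorname{diag}(r_1,\dots,r_n)$. The \emph{generalized cluster algebra with principal coefficients} is generated over $\Z[y]$ by the clusters of all seeds obtained by mutation from a seed in which $C$ is the identity matrix. Its exchange graph has as vertices these seeds up to relabeling.
\end{definition}

Mutation is an involution. The polynomial $p_k$ is the unique monomial multiple of $\theta_k(\hat y_k)$ that is a polynomial divisible by no $x_i$ and no $y_i$. Setting $y=1$ gives the coefficient-free algebras of \cite{LM1}. If $\bc_k\ge0$, then mutation changes the sign of $\bc_k$ and of row and column $k$ of $\oB$, and for $i,j\ne k$ it gives
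\begin{equation}\label{eq:mutation}
\bc_i'=\bc_i+r_k[\ob_{ki}]_+\bc_k,\qquad \ob'_{ij}=\ob_{ij}+r_k\big([-\ob_{ik}]_+\ob_{kj}+\ob_{ik}[\ob_{kj}]_+\big).
\end{equation}

\begin{theorem}[\cite{CS}, \cite{BLM}]\label{thm:CS}
Every cluster variable is a Laurent polynomial over $\Z[y^{\pm1}]$ in every cluster. If the $\theta_i$ have non-negative coefficients, then so do these Laurent polynomials.
\end{theorem}

The second assertion, due to Burcroff--Lee--Mou, is used only in Corollary \ref{cor:free}.

\section{$\tau$-tilting theory and Caldero--Chapoton functions}\label{sec:tau}

Let $A=\C\langle Q\rangle/I$ with $I$ admissible and $Q_0=\{1,\dots,n\}$. Modules are finite-dimensional left modules, viewed as representations of $Q$. We write $S_i,P_i,I_i$ for the simple, indecomposable projective and indecomposable injective modules, $D$ for vector space duality, and $\be_i$ for the standard basis of $\Z^n$. Put
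\[
R_i=\rad P_i,\qquad J_i=I_i/\soc I_i,\qquad \langle M,N\rangle=\hom(M,N)-\ext^1(M,N),
\]
where lower case denotes dimension. Let $\ob_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$.

A \emph{pair} $\cM=(M,P)$ consists of any module $M$ and any projective module $P$. We identify $M$ with $(M,0)$. Define
\[
\bg(M)_i=-\langle M,S_i\rangle,\qquad \check\bg(M)_i=-\langle S_i,M\rangle,\qquad \bg(\cM)=\bg(M)+[P],\qquad \tau\cM=\tau M\oplus\nu P,
\]
where $[P]\in\N^n$ lists the multiplicities of the $P_i$ in $P$ and $\nu$ is the Nakayama functor. For every module $E$ we have, by \cite[Proposition 2.4]{AIR} and its dual,
\begin{equation}\label{eq:AR}
\hom(E,\tau\cM)-\hom(M,E)=\bg(\cM)\cdot\dv E,\qquad \hom(\tau^{-1}M,E)-\hom(E,M)=\check\bg(M)\cdot\dv E.
\end{equation}

\begin{definition}
Let $\Gr^{\bd}(M)$ be the variety of quotients of $M$ with dimension vector $\bd$, and let $F_M(y)=\sum_\bd\chi(\Gr^\bd(M))y^\bd$. The \emph{Caldero--Chapoton function} of $\cM=(M,P)$ is
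\[
CC(\cM)=x^{\bg(\cM)}F_M(\hat y),\qquad\text{where }\hat y^{\bd}=y^\bd x^{\oB\bd}.
\]
\end{definition}

A pair is \emph{$\tau$-rigid} if $\Hom(M,\tau\cM)=0$. It is \emph{support $\tau$-tilting} if it also has $n$ non-isomorphic indecomposable summands. Such pairs are always taken to be basic.

\begin{theorem}[\cite{AIR}; \cite{Jasso}, \cite{DIRRT}]\label{thm:AIR}
Let $\cU=(U,P)=\bigoplus_i\cU_i$ be support $\tau$-tilting, and let $U_i$ be the module part of $\cU_i$.
\begin{enumerate}
\item A $\tau$-rigid pair is determined by its $\bg$-vector. The vectors $\bg_i=\bg(\cU_i)$ form a basis of $\Z^n$.
\item $\cT=\Fac U=\{E\mid\Hom(E,\tau\cU)=0\}$ and $\cF=\{E\mid\Hom(U,E)=0\}$ form a torsion pair.
\item Each summand $\cU_k$ can be replaced by exactly one other indecomposable pair $\cU_k'$ to give a support $\tau$-tilting pair $\cU'=\mu_k\cU$. One of the torsion classes $\cT,\cT'$ contains the other.
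\item If $\cT\subset\cT'$, then $\cU_k'$ is a module $U_k'$, and $\cW=\cT'\cap\cF$ is closed under kernels, cokernels and extensions. The largest quotient $\Pi$ of $U_k'$ lying in $\cF$ is an indecomposable projective generator of $\cW$. Thus $\cW\simeq\modu\Lambda$ for the local algebra $\Lambda=\End(\Pi)^{\mathrm{op}}$.
\end{enumerate}
\end{theorem}

A pair is \emph{reachable} if it is a summand of one obtained from $(0,A)$ by mutations. We have $\mu_k(0,A)=(\Lambda_k,\bigoplus_{i\ne k}P_i)$, and the local algebra of this mutation is $\Lambda_k$.

Given $\cU$, let $\bc_1,\dots,\bc_n$ be the basis dual to $\bg_1,\dots,\bg_n$, and put
\[
X_i=CC(\cU_i),\qquad X^\bm=\prod_iX_i^{\bc_i\cdot\bm},\qquad F^\bm=\prod_iF_{U_i}^{\bc_i\cdot\bm}\qquad(\bm\in\Z^n).
\]
Then $X^\bm=x^\bm F^\bm(\hat y)$. Setting $y=0$ shows that the $X_i$ are algebraically independent over $\Z[y]$, and that $CC$ is injective on $\tau$-rigid pairs. Being \emph{Laurent in the cluster of $\cU$} means lying in the ring
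\[
L_\cU=\Z[y^{\pm1}][X_1^{\pm1},\dots,X_n^{\pm1}].
\]

\section{Balanced algebras}\label{sec:balanced}

\subsection{The defect}
Define the \emph{defect} of a module by
\[
\delta(M)=\bg(M)+\oB\,\dv M-\check\bg(M)\in\Z^n.
\]
It is additive on direct sums and vanishes on simple modules. For an exact sequence $0\to M'\to M\to M''\to0$, the long exact sequences give
\begin{equation}\label{eq:ranks}
\begin{aligned}
\langle N,M\rangle-\langle N,M'\rangle-\langle N,M''\rangle&=\rk\big(\Ext^1(N,M'')\to\Ext^2(N,M')\big),\\
\langle M,N\rangle-\langle M',N\rangle-\langle M'',N\rangle&=\rk\big(\Ext^1(M',N)\to\Ext^2(M'',N)\big).
\end{aligned}
\end{equation}

The next lemma is due to Auslander and Bongartz \cite{Bo}. We also use its dual.

\begin{lemma}\label{lem:bongartz}
If $\hom(M,Z)\le\hom(M,Z')$ for all $M$, with equality for $M=Z'$, then $Z\cong Z'$.
\end{lemma}

\begin{proof}
Equality holds for every summand of $Z'$, so we may assume that $Z$ and $Z'$ have no common summand. Let $u\colon Z\to Z'^m$ have a basis of $\Hom(Z,Z')$ as its components, and let $C=\coker u$. The image of $u^*\colon\Hom(Z'^m,Z)\to\Hom(Z,Z)$ has dimension
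\[
m\hom(Z',Z)-\hom(C,Z)\ \ge\ m\hom(Z',Z')-\hom(C,Z')=\hom(Z,Z')\ \ge\ \hom(Z,Z).
\]
So $u$ splits, and $Z=0$. Then $\hom(Z',Z')=0$ and $Z'=0$.
\end{proof}

\begin{proposition}\label{prop:defect}
The following are equivalent:
\begin{enumerate}
\item $A$ is balanced, that is, $\tau R_k\cong J_k$ up to injective summands for all $k$;
\item $\delta(M)=0$ for all $M$;
\item $\delta(M)\ge0$ for all $M$.
\end{enumerate}
In this case $\injd A\le1$ and $\pd DA\le1$.
\end{proposition}

\begin{proof}
We have $\langle S_k,M\rangle=\dim M_k-\hom(R_k,M)$ and $\langle M,S_k\rangle=\dim M_k-\hom(M,J_k)$. Together with \eqref{eq:AR}, this shows that $\delta_k(M)-\hom(M,J_k)+\hom(M,\tau R_k)$ is an integral linear function of $\dv M$. So there are injective modules $I',I''$ with
\begin{equation}\label{eq:defecthom}
\delta_k(M)=\hom(M,J_k\oplus I')-\hom(M,\tau R_k\oplus I'')\qquad\text{for all }M.
\end{equation}
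If (1) holds, then $\delta_k$ is linear in $\dv M$ and zero on simples, which gives (2). Clearly (2) implies (3).

Assume (3). Since $\oB$ is skew-symmetric, \eqref{eq:AR} yields
\[
\delta(M)\cdot\dv M=\hom(M,\tau M)-\hom(\tau^{-1}M,M).
\]
For $M=A$ the left side is $\ge0$ and the right side is $\le0$. Hence $\delta(A)=0$ and $\Hom(\tau^{-1}A,A)=0$, so $\injd A\le1$. Thus $A$ is a cotilting module, which gives $\pd DA\le1$, that is, $\Hom(DA,\tau DA)=0$. The same formula now gives $\delta(DA)=0$.

Fix $j,k$. Let $\alpha$ and $\alpha'$ be the ranks of the connecting maps from $\Ext^1(S_j,S_k)$ to $\Ext^2(S_j,R_k)$ and to $\Ext^2(J_j,S_k)$. Applying \eqref{eq:ranks} to $0\to R_k\to P_k\to S_k\to0$ and to $0\to S_j\to I_j\to J_j\to0$, we get
\[
\delta_j(R_k)=\ext^2(S_k,S_j)-\alpha,\qquad \delta_k(J_j)=\alpha'-\ext^2(S_k,S_j).
\]
An element killed by the first connecting map comes from $\Ext^1(S_j,P_k)$. Its image under the second map therefore comes from $\Ext^2(J_j,P_k)=0$. Hence $\alpha'\le\alpha$, and (3) forces $\delta_k(J_j)=0$.

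So \eqref{eq:defecthom} is non-negative and vanishes at $M=J_k\oplus I'$. Lemma \ref{lem:bongartz} gives (1).
\end{proof}

\subsection{Twisted duality}
For an automorphism $\sigma$ of $A$, let ${}^\sigma N$ denote $N$ with the action twisted by $\sigma$.

\begin{proposition}\label{prop:sigma}
If $A$ is balanced, it has an automorphism $\sigma$ fixing each idempotent $e_i$ such that
\[
\langle{}^\sigma N,M\rangle=\langle M,N\rangle+(\dv M)^T\,\oB\,\dv N\qquad\text{for all }M,N.
\]
\end{proposition}

\begin{proof}
Choose an exact sequence of bimodules $V_2\xrightarrow{\partial}V_1\to V_0\to A\to0$, where $V_2$ is finitely generated projective,
\[
V_0=\bigoplus_iAe_i\otimes_\C e_iA\qquad\text{and}\qquad V_1=\bigoplus_{a\colon i\to j}Ae_j\otimes_\C e_iA.
\]
Unadorned tensor products are over $A$. For a bimodule $Y$ put $h_Y(M,N)=\hom(Y\otimes M,N)$. This is bilinear in dimension vectors if $Y$ is projective. Let $q=h_{V_0}-h_{V_1}$, and let $\rho(M,N)$ be the rank of $\Hom(\partial\otimes M,N)$. Then
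\begin{equation}\label{eq:rho}
\langle M,N\rangle=q(M,N)+\rho(M,N),\qquad q(N,M)-q(M,N)=(\dv M)^T\oB\,\dv N.
\end{equation}
In particular
\begin{equation}\label{eq:deltarho}
\delta_k(M)=\rho(S_k,M)-\rho(M,S_k).
\end{equation}

Let $(-)^\vee=\Hom_{A^e}(-,A^e)$, so that $(Ae_i\otimes_\C e_jA)^\vee=Ae_j\otimes_\C e_iA$. For a projective bimodule $V$, the trace pairing makes $\Hom(V^\vee\otimes M,N)$ dual to $\Hom(V\otimes N,M)$, naturally in $V$. Put
\[
Y=\coker\partial\oplus V_2^\vee,\qquad Y'=\coker\partial^\vee\oplus V_1,\qquad V=V_0\oplus V_2^\vee.
\]
There is an exact sequence $0\to Y\to V\to A\to0$, split on each side, and
\begin{equation}\label{eq:hY}
h_Y(M,N)=h_{V_1\oplus V_2^\vee}(M,N)-\rho(M,N),\qquad h_{Y'}(M,N)=h_{V_1\oplus V_2^\vee}(M,N)-\rho(N,M).
\end{equation}
By \eqref{eq:deltarho} these two functions agree when $M$ or $N$ is simple. Note also that $h_Y(M,S)=\hom_{A^{\mathrm{op}}}(DS\otimes Y,DM)$. The dual of Lemma \ref{lem:bongartz} therefore gives
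\begin{equation}\label{eq:simples}
Y\otimes S\cong Y'\otimes S\quad\text{and}\quad DS\otimes Y\cong DS\otimes Y'\qquad\text{for every simple }S.
\end{equation}

By \eqref{eq:ranks}, \eqref{eq:rho} and \eqref{eq:hY}, the function $h_{Y'}(M,N)$ is additive on exact sequences in $M$ if $\pd N\le1$, and in $N$ if $\injd M\le1$. A left or right exact functor whose dimension is additive is exact. Taking $N=DA$, $M=A$, $N=P_i$ and $M=I_j$ in turn, we find that the four functors
\[
Y'\otimes-,\qquad \Hom_A(Y',-),\qquad \Hom_{A^e}(Y',Ae_i\otimes_\C-),\qquad \Hom_{A^e}(Y',-\otimes_\C e_jA)
\]
are exact. So $Y'$ is projective on each side, and every bimodule map from $Y'$ to $V/V\rad A$ or to $V/(\rad A)V$ lifts to $V$.

By \eqref{eq:simples} there is consequently a bimodule map $\phi\colon Y'\to V$ with all $\phi\otimes S_j$ injective, and another with all $DS_j\otimes\phi$ injective. Both conditions are Zariski open, so a general $\phi$ satisfies both. Such a $\phi$ is split injective on each side, so $Z=\coker\phi$ is projective on each side. By \eqref{eq:simples}, the space $e_iZ\otimes S_j$ has dimension $1$ if $i=j$ and $0$ otherwise. Hence $e_iZ\cong e_iA$ as right modules. In the same way $Ze_j\cong Ae_j$ as left modules.

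Identify $Z$ with $A$ as a right module. The left action is then given by an algebra endomorphism $\sigma$ fixing the $e_i$. It is injective because $Z$ is a faithful left module, so it is an automorphism. The exact sequence $0\to Y'\otimes N\to V\otimes N\to{}^\sigma N\to0$ has projective middle term, whence
\[
\langle{}^\sigma N,M\rangle=h_V(N,M)-h_{Y'}(N,M)=q(N,M)+\rho(M,N).
\]
Now apply \eqref{eq:rho}.
\end{proof}

\subsection{The Laurent phenomenon forces balance}

\begin{proposition}\label{prop:necessary}
Each of conditions \textup{(c)} and \textup{(d)} of Theorem \ref{thm:A} implies that $A$ is balanced.
\end{proposition}

\begin{proof}
Let $N$ be indecomposable. If $N$ is not injective, let $0\to N\to E\to M\to0$ be the almost split sequence and put $\cM=(M,0)$. If $N=I_k$, put $E=J_k$, $M=0$ and $\cM=(0,P_k)$. In both cases $\bg(\cM)=-\check\bg(N)$ and
\[
F_NF_M=F_E+y^{\dv N}.
\]
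For $N=I_k$ this holds because every non-zero submodule contains the socle. For an almost split sequence it is the argument of \cite{CC,DG}. A submodule of $E$ induces submodules $N'\subset N$ and $M'\subset M$. The fibre over $(N',M')$ is an affine space, except that it is empty over $(0,M)$.

By \eqref{eq:ranks}, applied to the almost split sequence or to $0\to S_k\to I_k\to J_k\to0$, the vector $\bg(N)+\bg(\cM)-\bg(E)$ is non-negative. Write it as $[P]$. Then
\[
y^{\dv N}x^{\delta(N)}=CC(N)\,CC(\cM)-CC(E,P).
\]
So $x^{\delta(N)}$ is Laurent in the clusters in question.

Fix $k$. The cluster of $\mu_k(0,A)$ is obtained by replacing $x_k$ with $x_k^{-1}\theta_{\Lambda_k}(\hat y_k)$ times a monomial in the other $x_i$. The polynomial $\theta_{\Lambda_k}(\hat y_k)$ does not involve $x_k$ and is not a monomial. Hence (c) gives $\delta_k(N)\ge0$.

Under (d), write $x^{\delta(N)}=\sum_\bd y^\bd h_\bd(CC(P_1),\dots,CC(P_n))$ with Laurent polynomials $h_\bd$. Since $CC(P_j)\equiv x_j^{-1}$ modulo $y$, a minimal $\bd$ with $h_\bd\ne0$ cannot cancel. So only exponents $\bd\ge0$ occur, and we may set $y_i=0$ for all $i\ne k$. This sends $CC(P_j)$ to $x_j^{-1}$ for $j\ne k$, and $CC(P_k)$ to $x_k^{-1}\theta_{\Lambda_k}(\hat y_k)$. Again $\delta_k(N)\ge0$.

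In either case Proposition \ref{prop:defect} applies.
\end{proof}

\section{The motivic Hall algebra of a balanced algebra}\label{sec:hall}

We use the motivic Hall algebra as in \cite{Joyce,Br1} and \cite[Section 5]{Br2}. Let $\mathfrak M=\bigsqcup_\bd\mathfrak M_\bd$ be the stack of $A$-modules, and let $\hat H=\prod_\bd K(\mathrm{St}/\mathfrak M_\bd)$. Our convention is that $a*b$ parametrizes short exact sequences with submodule from $a$ and quotient from $b$. For $\bm\in\Z^n$, the rule
\[
a\mapsto a^{(\bm)}=\sum_\bd\LL^{-\bm\cdot\bd}a_\bd
\]
is an algebra automorphism of $\hat H$.

Let $\int a_\bd\in\mathbb Q(t)$ be the virtual Poincar\'e function of the total space. It is normalized so that $\LL\mapsto t^2$ and so that, for a variety, its value at $t=1$ is the Euler characteristic. Extensions of $N$ by $M$ form the stack $[\Ext^1(N,M)/\Hom(N,M)]$. This gives the motivic Riedtmann formula \cite{Joyce}, \cite[Section 6]{Br1}: for homogeneous $a$ and $b$,
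\begin{equation}\label{eq:riedtmann}
\int a*b=\iint\LL^{-\langle N,M\rangle}\,da(M)\,db(N).
\end{equation}
The right side is computed by stratifying the product of the two total spaces by the value of $\langle N,M\rangle$.

An element is \emph{regular} if each of its components is a combination of classes of varieties with coefficients in $K(\mathrm{Var})[\LL^{-1},[\mathbb P^m]^{-1}\mid m\ge1]$. Regular elements form a subalgebra \cite[Theorem 5.1]{Br1}, \cite[Section 5]{Br2}. It is stable under the twists $a\mapsto a^{(\bm)}$, and it contains the inverse of any regular element with constant term $1$. By \eqref{eq:riedtmann},
\[
\chi(a)=\sum_\bd\Big(\int a_\bd\Big)\Big|_{t=1}\,y^\bd
\]
is a ring homomorphism on regular elements, and it is unchanged by twists.

\begin{lemma}\label{lem:trace}
Let $A$ be balanced, and let $u\in\hat H$ be invariant under the automorphism induced by $\sigma$. Then for all $v\in\hat H$ and all $\bd$,
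\[
\int(u*v)_\bd=\int\big(v*u^{(\oB\bd)}\big)_\bd.
\]
\end{lemma}

\begin{proof}
We may assume that $u$ and $v$ have degrees $\bd'$ and $\bd''$ with $\bd'+\bd''=\bd$. By \eqref{eq:riedtmann}, the invariance of $u$, and Proposition \ref{prop:sigma},
\[
\int v*u=\iint\LL^{-\langle{}^\sigma M,N\rangle}\,du(M)\,dv(N)=\LL^{-\bd''\cdot\oB\bd'}\int u*v.
\]
Skew-symmetry gives $-\bd''\cdot\oB\bd'=\bd'\cdot\oB\bd$.
\end{proof}

Let $G(M)$ and $G'(M)$ be the classes of the varieties of all quotients and of all submodules of $M$. They are regular, and $\chi(G(M))=F_M$. For a subcategory $\mathcal E$ defining an open substack, let $1_{\mathcal E}$ be its class; write $1_A$ when $\mathcal E=\modu A$. For a constructible function $\varphi$, let $1_{\mathcal E}[\varphi]$ be this class with each point $E$ weighted by $\LL^{\varphi(E)}$.

Factoring a homomorphism through its image gives the following identities, as in \cite{Nagao} and \cite[Section 10]{LM1}:
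\begin{equation}\label{eq:nagao}
G(M)*1_\cT=1_\cT[\hom(M,-)]\quad(M\in\cT),\qquad 1_A*G'(N)=1_A[\hom(-,N)].
\end{equation}
Here $\cT$ is a torsion class as in Theorem \ref{thm:AIR}, possibly all of $\modu A$. Both sides of the first identity are the class of the stack of maps $M\to E$ with $E\in\cT$, and the second identity is dual. The first also holds in the category $\cW$ of Theorem \ref{thm:AIR}, if one uses only quotients lying in $\cW$. Finally, uniqueness of torsion submodules gives
\begin{equation}\label{eq:torsion}
1_A=1_\cT*1_\cF,\qquad 1_{\cT'}=1_\cT*1_\cW.
\end{equation}

\section{Laurent expansions in an arbitrary cluster}\label{sec:laurent}

In this section $A$ is balanced and $\cU$ is any support $\tau$-tilting pair. We keep the notation of Section \ref{sec:tau}. Twisting by $\sigma$ preserves $\bg$-vectors, so it fixes each $\cU_i$. In particular $1_\cT$ is $\sigma$-invariant. Let
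\[
K=\{\bd\in\Z^n\mid\bg_i\cdot\bd\ge0\text{ for all }i\}.
\]
By \eqref{eq:AR}, the dimension vectors of $\cF$ lie in $K$ and those of $\cT$ lie in $-K$. Since the $\bg_i$ form a basis, $(\Sigma-K)\cap(\Sigma'+K)$ is finite for all finite sets $\Sigma,\Sigma'\subset\Z^n$.

\begin{theorem}\label{thm:expansion}
Let $\cM=(M,P)$ be any pair, and put $\bg=\bg(\cM)$. Let $\gamma_\bd$ be the coefficient of $y^\bd$ in the power series $F_M\,F^{-\bg-\oB\bd}$. Then only finitely many $\gamma_\bd$ are non-zero, and
\[
CC(\cM)=\sum_{\bd\in\N^n}\gamma_\bd\,y^\bd X^{\bg+\oB\bd}.
\]
Moreover $\gamma_\bd=(\int h_\bd)|_{t=1}$, where
\begin{equation}\label{eq:h}
h=\big(1_\cT^{(\bg)}\big)^{-1}*G(M)*1_\cT=1_\cF^{(\bg)}*G'(\tau\cM)^{(\bg)}*1_\cF^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:AR} and \eqref{eq:nagao} we have $G(M)*1_A=(1_A*G'(\tau\cM))^{(\bg)}$. Substituting $1_A=1_\cT*1_\cF$ shows that the two expressions in \eqref{eq:h} agree. The degrees occurring in the first lie in a finite set minus $K$. Those occurring in the second lie in a finite set plus $K$. So $h$ has finitely many non-zero components.

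Put $\Gamma_\bm=1_\cT^{(\bm)}*1_\cT^{-1}$. Then $\Gamma_0=1$ and $\Gamma_{\bm+\bm'}=\Gamma_\bm^{(\bm')}*\Gamma_{\bm'}$. For $E\in\cT$ we have $\hom(U_i,E)=-\bg_i\cdot\dv E$, so \eqref{eq:nagao} gives $\Gamma_{\bg_i}=G(U_i)$. As the $\bg_i$ generate $\Z^n$, every $\Gamma_\bm$ is regular and $\chi(\Gamma_\bm)=F^\bm$. Lemma \ref{lem:trace} with $u=(1_\cT^{(\bg)})^{-1}$ gives
\[
\int h_\bd=\int\Big(G(M)*1_\cT*\big(1_\cT^{(\bg+\oB\bd)}\big)^{-1}\Big)_\bd=\int\big(G(M)*\Gamma_{\bg+\oB\bd}^{-1}\big)_\bd.
\]
The right side has no pole at $t=1$, and its value there is $\gamma_\bd$. This proves the last assertion and the finiteness.

For $\cM=0$ we have $h=1$. Hence the coefficient of $y^\bd$ in $F^{-\oB\bd}$ is zero for every $\bd\ne0$. For general $\cM$, triangularity gives a unique expansion
\[
F_MF^{-\bg}=\sum_{\bd'\in\N^n}a_{\bd'}\,y^{\bd'}F^{\oB\bd'}.
\]
Multiply by $F^{-\oB\bd}$ and take the coefficient of $y^\bd$. By the case $\cM=0$, only the term $\bd'=\bd$ contributes, so $a_\bd=\gamma_\bd$. Substituting $\hat y$ for $y$ and multiplying by $X^\bg=x^\bg F^\bg(\hat y)$ gives the formula.
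\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorem \ref{thm:expansion} shows that (a) implies (b). Clearly (b) implies (c) and (d). Each of these implies (a) by Proposition \ref{prop:necessary}.
\end{proof}

The two extreme clusters control all the others.

\begin{proposition}\label{prop:two}
For every support $\tau$-tilting pair $\cU$ we have $L_{(0,A)}\cap L_{(A,0)}\subset L_\cU$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:expansion} to $(0,P_j)$ and use the first expression in \eqref{eq:h}. It shows that $x_j$ equals $X^{\be_j}$ times a polynomial with constant term $1$ in the monomials $y^\bd X^{\oB\bd}$ with $\bd\in\N^n\cap(-K)$. For $(P_j,0)$ we have $\tau P_j=0$, so the second expression shows the same for $CC(P_j)$, with $X^{-\be_j}$ and $\bd\in\N^n\cap K$.

Now expand an element of the intersection as a formal series in $y$ with coefficients in $\Z[X_1^{\pm1},\dots,X_n^{\pm1}]$. Its $y$-exponents lie in a finite set minus $K$, and also in a finite set plus $K$. So there are finitely many of them.
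\end{proof}

\section{Cluster variables as Caldero--Chapoton functions}\label{sec:main}

We continue to assume that $A$ is balanced. For a support $\tau$-tilting pair $\cU$, put
\[
\ob^{\,\cU}_{ij}=\bc_i\cdot\oB\bc_j,\qquad \hat y^{\,\cU}_k=y^{\bc_k}X^{\oB\bc_k}=y^{\bc_k}\prod_iX_i^{\ob^{\,\cU}_{ik}}.
\]
Thus $\cU$ defines a seed in the sense of Section \ref{sec:gca}. Write $\theta^{\,\cU}_k=\theta_\Lambda$ for the polynomial of the mutation at $k$. It is monic of degree $\dim\Lambda$ with constant term $1$. Write $X_k'=CC(\cU_k')$ and $f_k=X_kX_k'$.

\subsection{Exchange relations}

\begin{theorem}\label{thm:exchange}
Suppose $\cT\subset\cT'$, and put $r=\dim\Lambda$ and $\beta_i=\ob^{\,\cU}_{ik}$. Then $\bc_k\ge0$, and $\bg(\cU_k)+\bg(\cU_k')=\sum_{i\ne k}a_i\bg_i$ for some integers $a_i$. We have
\[
f_k=\theta_\Lambda(\hat y_k^{\,\cU})\prod_{i\ne k}X_i^{a_i}.
\]
The polynomial $\theta_\Lambda$ is palindromic, and $a_i\ge r[-\beta_i]_+$ for all $i\neq k$.
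\end{theorem}

\begin{proof}
Put $\bg=\bg(\cU_k')$, and let $S$ be the simple object of $\cW$. For $E\in\cW$, formula \eqref{eq:AR} shows that $-\bg\cdot\dv E=\hom(U_k',E)=\hom(\Pi,E)$, which is the length of $E$ in $\cW$. It also shows that $\bg_i\cdot\dv E=0$ for $i\ne k$, and that $\bg_k\cdot\dv E\ge0$. Hence $\dv S=\bc_k$ and $\bg\cdot\bc_k=-1$. This proves the first two assertions.

By \eqref{eq:nagao} we have $G(U_k')*1_{\cT'}=1_{\cT'}^{(\bg)}$. Combined with \eqref{eq:torsion}, this shows that the element \eqref{eq:h} for $\cM=\cU_k'$ is $h=1_\cW^{(\bg)}*1_\cW^{-1}$. By \eqref{eq:nagao} in $\cW$, this is the class of the variety of quotients of $\Pi$ lying in $\cW$.

The rule $J\mapsto\Pi/\sum_{\psi\in J}\psi(\Pi)$ is a bijective morphism from $\Gr^l(\Lambda)$ onto the part of that variety with dimension vector $l\bc_k$. So Theorem \ref{thm:expansion} gives $X_k'=X^\bg\theta_\Lambda(\hat y_k^{\,\cU})$, which is the stated relation.

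The category $\cW$ is stable under $\sigma$, so ${}^\sigma S\cong S$. Proposition \ref{prop:sigma} then gives $\langle S,E\rangle=\langle E,S\rangle$ for all $E\in\cW$. As $\cW$ is closed under extensions, the local algebra $\Lambda$ has zero defect, so it is balanced and $\pd D\Lambda\le1$. A module of finite projective dimension over a finite-dimensional local algebra is free. Hence $D\Lambda\cong\Lambda$.

Now apply Theorem \ref{thm:expansion} over $\Lambda$, expanding $(0,\Lambda)$ in the cluster of $(\Lambda,0)$. The second expression in \eqref{eq:h} gives $\theta_\Lambda=\chi(G'(D\Lambda))=\chi(G'(\Lambda))$. The last polynomial counts left ideals by dimension instead of codimension. So $\theta_\Lambda$ is palindromic.

Since $\hat y_k^{\,\cU'}=(\hat y_k^{\,\cU})^{-1}$, it follows that for every $\cU$ and $i$ the element $f_i$ is a Laurent monomial times $\theta_i^{\,\cU}(\hat y_i^{\,\cU})$. It does not involve $X_i$. We record two consequences.
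\begin{itemize}
\item[(D1)] Write $z\in L_\cU$ as $\sum_sz_sX_i^s$, with the $z_s$ free of $X_i$. If $z\in L_{\mu_i\cU}$, then $f_i$ divides $z_s$ for all $s<0$. This follows by substituting $X_i=f_i/X_i'$.
\item[(D2)] For $i\ne k$, the element $f_i$ is coprime in $L_\cU$ to every non-zero Laurent polynomial in $\hat y^{\,\cU}_k$. Indeed, $f_i$ has a coefficient $1$, and the two Newton polytopes lie on non-parallel lines.
\end{itemize}
Apply these to $z=X_k'$, which lies in $L_{\mu_i\cU}$ by Theorem \ref{thm:expansion}. They show that no negative power of $X_i$ occurs in $f_k$. The two extreme terms of $f_k$ then give $a_i\ge0$ and $a_i+r\beta_i\ge0$.
\end{proof}

This proves Theorem \ref{thm:B}. The relation is reduced exactly when $a_i=r[-\beta_i]_+$ for all $i\ne k$.

\subsection{Reduced relations and generalized seeds}
In general the exchange polynomials change under mutation (Example \ref{ex:two}). The Laurent phenomenon prevents this for reduced relations.

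\begin{lemma}\label{lem:constant}
If the exchange relation between $\cU$ and $\cU'=\mu_k\cU$ is reduced, then $\theta_i^{\,\cU}=\theta_i^{\,\cU'}$ for all $i$.
\end{lemma}

\begin{proof}
For $i=k$ this holds by definition, so let $i\ne k$. Consider the Caldero--Chapoton function $z=f_i/X_i$. Substitute $X_k=f_k/X_k'$ in the polynomial $f_i$ to express $z$ in the cluster of $\cU'$. The coefficient of $X_i^{-1}$ is
\[
z_{-1}=f_i\big|_{X_k=\bar f_k/X_k'},\qquad\text{where }\bar f_k=f_k|_{X_i=0}.
\]
Since $z\in L_{\mu_i\cU'}$, property (D1) shows that $\theta_i^{\,\cU'}(\hat y_i^{\,\cU'})$ divides $z_{-1}$.

Suppose $\ob^{\,\cU}_{ik}\ne0$. Because the relation is reduced, $\bar f_k$ is one of the two extreme monomials of $f_k$. So $z_{-1}$ is a monomial times $\theta_i^{\,\cU}(w)$, where $w$ is a Laurent monomial whose $y$-exponent lies in $\bc_i+\Z\bc_k$.

Suppose $\ob^{\,\cU}_{ik}=0$. Then $\bar f_k=f_k$, and $w=\hat y_i^{\,\cU}$ does not involve $X_k$. So $z_{-1}$ is a monomial times a power of $f_k$ times $\theta_i^{\,\cU}(w)$. By (D2), the factor $f_k$ is coprime to $\theta_i^{\,\cU'}(\hat y_i^{\,\cU'})$.

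In both cases $\theta_i^{\,\cU'}(\hat y_i^{\,\cU'})$ divides $\theta_i^{\,\cU}(w)$. Comparing Newton polytopes, the exponent vectors of $w$ and $\hat y_i^{\,\cU'}$ are parallel. Both are primitive, so $w=(\hat y_i^{\,\cU'})^{\pm1}$. As the polynomials are palindromic, $\theta_i^{\,\cU'}$ divides $\theta_i^{\,\cU}$. The reverse divisibility holds by symmetry, and both polynomials have constant term $1$.
\end{proof}

\begin{lemma}\label{lem:seed}
Suppose $\cU$ is obtained from $(0,A)$ by a sequence of mutations with reduced relations. Then $\theta_i^{\,\cU}=\theta_{\Lambda_i}$ for all $i$, and the seed of $\cU$ is the seed of $\cA(A)$ obtained by the same sequence.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:constant}. For the second, the seed of $(0,A)$ is the initial seed, so it suffices to treat one reduced mutation. Mutation of seeds is an involution, so we may assume $\cT\subset\cT'$. Then $\bc_k\ge0$ and $a_i=r_k[-\ob^{\,\cU}_{ik}]_+$, so $f_k=p_k$.

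The new basis vector is $-\bg_k+\sum_{i\neq k}a_i\bg_i$. The new dual basis is therefore $\bc_k'=-\bc_k$ and $\bc_i'=\bc_i+a_i\bc_k$. This is the first formula in \eqref{eq:mutation}. Expanding $\bc_i'\cdot\oB\bc_j'$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(ii)$\Rightarrow$(i). By Lemma \ref{lem:seed}, $CC$ maps the reachable indecomposable $\tau$-rigid pairs onto the cluster variables, compatibly with mutation. It is injective on $\tau$-rigid pairs. A support $\tau$-tilting pair determines its seed and its polynomials $\theta_i^{\,\cU}$, and it is determined by its cluster. So the exchange graphs are identified.

(i)$\Rightarrow$(iii). This follows from Theorem \ref{thm:expansion}.

(iii)$\Rightarrow$(ii). By induction on the distance from $(0,A)$, it suffices to show that if $\cU$ is reached along reduced relations, then its relation at any $k$ is reduced. By Lemma \ref{lem:seed} and Theorem \ref{thm:exchange},
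\[
f_k=p_k\prod_{i\ne k}X_i^{m_i}\qquad\text{with }m_i\ge0.
\]
So $\xi=p_k/X_k=X_k'\prod_{i\neq k}X_i^{-m_i}$ is a cluster variable of $\cA(A)$. It lies in $L_{(0,A)}$ by Theorem \ref{thm:CS}, and in $L_{(A,0)}$ by (iii). By Proposition \ref{prop:two} it lies in $L_{\mu_i\mu_k\cU}$ for every $i$. But $\xi$ is a Laurent monomial in the cluster of $\mu_k\cU$. Hence (D1) forces $m_i=0$ for all $i$.

Finally, suppose that $(A,0)$ is reached along reduced relations. By Lemma \ref{lem:seed}, the functions $CC(P_i)$ form a cluster of $\cA(A)$. So (iii) follows from Theorem \ref{thm:CS}.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:acyclic}
If $A$ is balanced and $Q$ becomes acyclic when its loops are deleted, then the conditions of Theorem \ref{thm:C} hold.
\end{corollary}

\begin{proof}
Number the vertices so that there is no arrow $i\to j$ with $i<j$. The pairs
\[
(P_1\oplus\dots\oplus P_m,\ P_{m+1}\oplus\dots\oplus P_n),\qquad 0\le m\le n,
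\]
form a sequence of mutations from $(0,A)$ to $(A,0)$. The two $\bg$-vectors exchanged at each step add up to zero. So all $a_i$ vanish, and the relation is reduced.
\end{proof}

\begin{corollary}\label{cor:free}
Suppose that the conditions of Theorem \ref{thm:C} hold and that the $\theta_{\Lambda_i}$ have non-negative coefficients. Then \textup{(i)} remains true for the coefficient-free Caldero--Chapoton functions and the coefficient-free generalized cluster algebra.
\end{corollary}

\begin{proof}
Setting $y=1$ gives the coefficient-free seeds, so we only need to check that distinct cluster variables remain distinct. Suppose $\xi$ and $\xi'$ become equal, and expand $\xi$ in a cluster containing $\xi'$. The coefficients are non-negative by Theorem \ref{thm:CS}, so $\xi=y^\bd\xi'$ for some $\bd$. Both $\xi$ and $\xi'$ are polynomial in $y$ and non-zero at $y=0$. Hence $\bd=0$.
\end{proof}

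\begin{corollary}\label{cor:2CY}
Let $T$ be a basic cluster-tilting object of a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated $\C$-category. Then $A=\End(T)^{\mathrm{op}}$ is balanced. The exchange relation of a cluster-tilting object $U$ at $k$ is reduced if and only if the quiver of $\End(U)$ has no $2$-cycle joining $k$ to another vertex.

In particular, if one sequence of mutations from $\Sigma T$ to $T$ meets no such $2$-cycle at a mutated vertex, then no cluster-tilting object reachable from $T$ has one, and Theorem \ref{thm:C}\,\textup{(i)} holds.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.4]{Palu}, the number $\langle M,N\rangle-\langle N,M\rangle$ depends only on dimension vectors. So $\delta=0$.

By \cite[Theorem 4.1]{AIR}, the functor $H=\Hom(T,-)$ identifies cluster-tilting objects with support $\tau$-tilting pairs. Under this identification $\Sigma T$ corresponds to $(0,A)$, and the $\bg$-vector is minus the index. By \cite[Proposition 2.2]{Palu} and $\delta=0$, a triangle $Z'\to Z\to Z''\to\Sigma Z'$ satisfies
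\[
\bg(Z)=\bg(Z')+\bg(Z'')+\oB\,\dv\coker(HZ\to HZ'').
\]

Assume $\cT\subset\cT'$, and consider the exchange triangles $U_k'\to E\to U_k\to\Sigma U_k'$ and $U_k\to E'\to U_k'\to\Sigma U_k$. The corresponding cokernels are $0$ and $\Pi$. So $U_i$ occurs $a_i$ times in $E$ and $a_i+r\beta_i$ times in $E'$. The relation is therefore reduced if and only if $E$ and $E'$ have no common summand.

The maps $E\to U_k$ and $U_k\to E'$ are minimal approximations by the other summands of $U$. By Nakayama's lemma, $U_i$ occurs in $E$ exactly when there is an irreducible map $U_i\to U_k$ in $\operatorname{add}U$, and in $E'$ exactly when there is one $U_k\to U_i$. The same reasoning applies to $U'$.
\end{proof}

Every finite-dimensional Jacobian algebra arises in this way \cite{Amiot}, and is therefore balanced.

\section{Examples}\label{sec:examples}

The algebras $\mathcal P(\kappa)$ of \cite{LM1} are Jacobian algebras of sums of triangles and cubes of loops. Their exchange polynomials are $1+u$ and $1+u+u^2$. The results of \cite{LM1}, which we do not reprove, say that they satisfy Theorem \ref{thm:C}\,(i). Among gentle algebras, no other shape of relations is possible. Compare \cite{GE} for the stably Calabi--Yau condition.

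\begin{proposition}\label{prop:gentle}
A finite-dimensional gentle algebra satisfies the conditions of Theorem \ref{thm:A} if and only if it is the Jacobian algebra of a sum of arrow-disjoint $3$-cycles and cubes of loops.
\end{proposition}

\begin{proof}
Jacobian algebras are balanced. Conversely, let $A$ be gentle and balanced. Write $ba$ for $a$ followed by $b$, and let $t(a)$ and $h(a)$ be the tail and head of $a$. Each arrow begins at most one relation and ends at most one. So \eqref{eq:deltarho} reads
\[
\delta_k(M)=\sum_{ba\in I,\ t(a)=k}\rk M_b\ -\sum_{cb\in I,\ h(c)=k}\rk M_b.
\]
Evaluate this on the two-dimensional module on which only the arrow $b$ acts. We find that there is a relation $ba$ with $t(a)=k$ if and only if there is a relation $cb$ with $h(c)=k$.

Every relation therefore extends to a periodic sequence of arrows $(a_i)$ with $a_{i+1}a_i\in I$ and $a_{i+3}$ parallel to $a_i$. If $a_{i+3}\ne a_i$ for one $i$, then this holds for all $i$. In that case the paths $\cdots a_9a_5a_1$ are all non-zero, contradicting finite dimension. So each sequence has period $1$ or $3$, and $I$ is the Jacobian ideal of the sum of these cycles.
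\end{proof}

\begin{example}[A non-commutative local algebra]
The potential $a^2b-\frac14b^4$ on two loops has Jacobian algebra $\Lambda=\C\langle a,b\rangle/(ab+ba,\,a^2-b^3)$. It has the basis $b^j$ ($0\le j\le5$), $ab^j$ ($0\le j\le2$). For $\deg a=3$ and $\deg b=2$ these elements have distinct degrees. By torus localization, $\chi(\Gr^l(\Lambda))$ counts monomial left ideals.

The quotient by such an ideal is spanned by the first $p$ of the $b^j$ and the first $q$ of the $ab^j$, where $0\le q\le3$ and $q\le p\le q+3$. Hence
\[
\theta_\Lambda=(1+u+u^2+u^3)(1+u^2+u^4+u^6).
\]
Take any acyclic quiver. At some vertices attach these two loops and this potential, and at others attach a loop $\varepsilon$ with potential $\varepsilon^{r+1}$. Corollaries \ref{cor:acyclic} and \ref{cor:free} apply to the resulting Jacobian algebra.
\end{example}

\begin{example}[Relations that are not reduced]\label{ex:two}
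Take the quiver $1\rightleftarrows2$ with potential $(ab)^p$, where $p\ge3$. Then $\oB=0$, and $P_1$ is uniserial of length $2p-1$. Mutating $(0,A)$ at $1$ and then at $2$ gives
\[
x_1\,CC(S_1)=x_2(1+y_1),\qquad x_2\,CC(P_1)=CC(S_1)\sum_{l=0}^{p-1}(y_1y_2)^l.
\]
Neither relation is reduced. The polynomial at vertex $2$ changes from $1+u$ to $1+u+\dots+u^{p-1}$. So Theorem \ref{thm:C}\,(i) does not hold for all finite-dimensional Jacobian algebras, although Theorems \ref{thm:A} and \ref{thm:B} do apply to all of them.
\end{example}

\section{Final considerations and future work}\label{sec:final}

Theorem \ref{thm:A} characterizes the Laurent phenomenon among all finite-dimensional algebras. Theorem \ref{thm:C} characterizes, among the algebras that have it, those for which the theorem of \cite{LM1} holds. We close with the limits of these results.

The converse in Theorem \ref{thm:A} uses modules that are not $\tau$-rigid, and in general it must. For $A=\C[a,b]/(a^2,b^2)$, the only indecomposable $\tau$-rigid pairs are $(0,A)$ and $(A,0)$. They satisfy the exchange relation $xx'=\theta_A(y)$, yet $\delta(\rad A)=1$. We do not know whether the Laurent phenomenon for $\tau$-rigid pairs alone forces an algebra without loops to be balanced.

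The coefficient of $u$ in $\theta_\Lambda$ is $1$ for every local algebra $\Lambda$. So among the orbifold polynomials $1+2\cos(\pi/p)u+u^2$ of \cite{CS}, only the one with $p=3$ arises from unweighted Euler characteristics. We do not know whether $\theta_\Lambda$ has non-negative coefficients for every balanced local algebra $\Lambda$. If it does, the extra hypothesis in Corollary \ref{cor:free} is automatic. Finally, infinite-dimensional algebras are not covered here.

\end{document}
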